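\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\title{A Direct Proof of the Positivity Conditions\\ for Linear Time-Delay Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Peet, Papachristodoulou and Lall converts nonnegativity of an integral quadratic form into a pointwise matrix inequality. We prove it, under the original hypotheses and without auxiliary lemmas, by evaluating the form on one explicit sequence of test functions. These are made continuous by a scalar factor which vanishes at the jumps of the coefficients. The same device proves the companion theorem on piecewise polynomial kernels.
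\end{abstract}

\section{Introduction}

The subject of this note is the quadratic form
\begin{equation}\label{eqn:form}
  F(x,y)=\int_{-h}^0 \bmat{x\\ y(t)}^T M(t)\bmat{x\\ y(t)}\,dt,
\end{equation}
where $x$ is a vector, $y$ is a continuous function, and the matrix $M$ may have finitely many jumps. Forms of this type occur in Lyapunov functions for delay equations and in their derivatives. The main theorem of Peet, Papachristodoulou and Lall~\cite[Section~3]{ppl} says that, if the lower right block of $M$ is uniformly positive definite, then $F$ is nonnegative exactly when some function $T$ with zero integral satisfies
\[
  M(t)+\bmat{T(t)&0\\0&0}\succeq 0\quad\text{for all }t.
\]

The difficulty is that the best choice of $y$ jumps where $M$ does, and so is not an admissible test function. We multiply it by a continuous scalar function $w$ which vanishes at the jumps. Because $w$ is a scalar, the integrand becomes a quadratic polynomial in $w$, and the inequality we need can be read off. The complete argument is the proof of Theorem~\ref{thm:single}.

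The second positivity theorem of~\cite{ppl} concerns double integrals with piecewise polynomial kernels. Here a scalar factor gives exactly the required test function, and no limit is taken. This is Theorem~\ref{thm:double}.

\subsection{Background}

Lyapunov functionals for delay equations go back to Krasovskii~\cite{kras}, and the quadratic theory is covered in~\cite{gkc}. Theorems~\ref{thm:single} and~\ref{thm:double} are due to Peet, Papachristodoulou and Lall~\cite{ppl}; see also~\cite{pp} for kernels, and~\cite{gzp,pb} for later developments.

The proof of Theorem~\ref{thm:single} in~\cite{ppl} rests on three lemmas about general integrands, the central one being an interchange of infimum and integral. It constructs a scalar correction for each $x$ and then shows that the correction is quadratic in $x$. The closest other argument we know is in Peet's thesis~\cite{peet}, which proves related statements using the Schur complement criterion and a separate approximation lemma for piecewise continuous functions (Lemma~125 there). One may also quote the density of continuous functions in $L_2$, but this moves the approximation step into the citation.

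The Schur complement and the formula for $T$ used below come from these works, and cutoff functions and Gram matrices are standard tools. Our contribution is the choice of test functions. With it, no minimization problem has to be solved, no infimum is exchanged with an integral, and neither an approximation lemma nor the Schur complement criterion is needed.

\subsection{Notation}

We use $\S^n$ for the real symmetric matrices of order $n$, and $\succeq$ for the semidefinite order. Integrals without limits are over $[-h,0]$, where $h>0$. A function on this interval is \emph{piecewise continuous} if it has finitely many discontinuities and finite one-sided limits at each. Such a function is bounded. For a nonempty finite set $H\subset[-h,0]$ with $|H|$ elements, put
\[
  \rho_H(t)=\min_{a\in H}|t-a|.
\]
If $f$ is bounded and continuous outside $H$, and $w$ is a continuous scalar function vanishing on $H$, then $wf$ is continuous, because $\norm{w(t)f(t)}\le |w(t)|\sup\norm{f}$.

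\section{System Formulation}

This section describes the application and is not needed for Theorem~\ref{thm:single}. Given delays $0=h_0<\dots<h_k=h$, consider
\begin{equation}\label{eqn:sys}
  \dot x(t)=\sum_{i=0}^k A_i x(t-h_i),\qquad x(t)\in\R^n,\quad t\ge0.
\end{equation}
Its state is the function $x_t(s)=x(t+s)$ on $[-h,0]$. \emph{Exponential stability} means that, for some $a,\sigma>0$, every solution with continuous $x_0$ obeys $\norm{x(t)}\le ae^{-\sigma t}\sup\norm{x_0}$.

Let $H_1=[-h_1,0]$ and $H_i=[-h_i,-h_{i-1})$ for $2\le i\le k$. A function is \emph{piecewise polynomial} if it is polynomial on each $H_i$ or, for two variables, on each $H_i\times H_j$. The candidate Lyapunov functions are
\begin{equation}\label{eqn:V}
  V(\phi)=\int\bmat{\phi(0)\\ \phi(s)}^TM(s)\bmat{\phi(0)\\ \phi(s)}ds
  +\iint\phi(s)^TN(s,t)\phi(t)\,ds\,dt
\end{equation}
with $M$ and $N$ piecewise polynomial. Write $V(x_t)$ in terms of integrals of $x$ over the intervals $t+H_i$. Leibniz's rule then shows that it is continuously differentiable for $t\geq0$, with derivative $\dot V(x_t)$, where
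\begin{equation}\label{eqn:Vdot}
  \dot V(\phi)=\int\bmat{\xi\\ \phi(s)}^TD(s)\bmat{\xi\\ \phi(s)}ds
  +\iint\phi(s)^TE(s,t)\phi(t)\,ds\,dt.
\end{equation}
Here $\xi$ stacks $\phi(-h_0),\dots,\phi(-h_k)$, and the piecewise polynomials $D,E$ depend linearly on $M,N$. We will not need formulas for them.

\section{Positivity of Integrals}

We now prove the main theorem of~\cite{ppl}.

\begin{thm}\label{thm:single}
Let
\[
  M=\bmat{M_{11}&M_{12}\\ M_{21}&M_{22}}:[-h,0]\to\S^{m+n}
\]
be piecewise continuous, with $M_{22}(t)\succeq\eps I_n$ for some $\eps>0$ and all $t$. These two conditions are equivalent.
\begin{itemize}
\item[(i)] $F(x,y)\ge0$ for every $x\in\R^m$ and every continuous $y:[-h,0]\to\R^n$.
\item[(ii)] Some piecewise continuous $T:[-h,0]\to\S^m$ satisfies
\[
  \int T(t)\,dt=0
  \qquad\text{and}\qquad
  M(t)+\bmat{T(t)&0\\0&0}\succeq0\quad\text{for all }t\in[-h,0].
\]
\end{itemize}
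\end{thm}

\begin{proof}
Adding to $M_{11}$ a function with zero integral leaves $F$ unchanged, so (ii) implies (i).

Assume (i), and put $P=M_{12}M_{22}^{-1}M_{21}$ and $S=M_{11}-P$. The functions $M_{22}^{-1}$, $P$ and $S$ are piecewise continuous, since inversion is continuous on the closed set $\{X\succeq\eps I\}$. Let $H$ be a nonempty finite set containing the discontinuities of $M$. For $x\in\R^m$ and $j=1,2,\dots$ define
\[
  w_j=\min\{1,\,j\rho_H\},\qquad y_j=-w_jM_{22}^{-1}M_{21}x.
\]
Since $w_j$ vanishes on $H$, the function $y_j$ is continuous, and so
\begin{equation}\label{eqn:key}
  0\le F(x,y_j)=\int x^T(M_{11}-2w_jP+w_j^2P)x\,dt
  =\int x^TSx\,dt+\int(1-w_j)^2\,x^TPx\,dt.
\end{equation}
The last integrand is bounded uniformly in $j$ and vanishes outside a set of length at most $2|H|/j$. Letting $j\to\infty$ shows that the mean $\bar S=\frac1h\int S\,dt$ is positive semidefinite. Now $T=\bar S-S$ is piecewise continuous, has zero integral, and at every $t$ satisfies
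\[
  M+\bmat{T&0\\0&0}
  =\bmat{\bar S+P&M_{12}\\ M_{21}&M_{22}}
  =\bmat{\bar S&0\\0&0}+\bmat{M_{12}\\ M_{22}}M_{22}^{-1}\bmat{M_{12}\\ M_{22}}^T\succeq0.
  \qedhere
\]
\end{proof}

In~\eqref{eqn:V} and~\eqref{eqn:Vdot} the vector $x$ is not free, but consists of values of $y$. It is remarked in~\cite{ppl} that the constraint $x=y(0)$ makes no difference. Since our test functions vanish on $H$, any finite number of values can be prescribed.

\begin{cor}\label{cor:pinned}
Let $t_1,\dots,t_r$ be distinct points of $[-h,0]$ and let $m=rn$. Theorem~\ref{thm:single} remains true if (i) is required only when $x$ stacks $y(t_1),\dots,y(t_r)$.
\end{cor}

\begin{proof}
Include the points $t_i$ in $H$. Given $x$, take a continuous $\ell$ whose values at these points are the blocks of $x$. Then $y_j+(1-w_j)\ell$ is admissible. It is bounded uniformly in $j$ and equals $y_j$ outside a set of length at most $2|H|/j$. Using it in place of $y_j$ therefore does not change the limit in~\eqref{eqn:key}, and the rest of the proof applies.
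\end{proof}

\section{Piecewise Polynomial Kernels}

We turn to the second positivity theorem~\cite[Section~5.2]{ppl}. Let $g(t)\in\R^k$ list the indicator functions of $H_1,\dots,H_k$, and put
\[
  Z(t)=g(t)\otimes I_n\otimes\bmat{1&t&\cdots&t^d}^T\in\R^{p\times n},
  \qquad p=nk(d+1).
\]
Thus $Z(t)^Tq$ is the piecewise polynomial vector whose coefficients are the entries of $q\in\R^p$.

\begin{thm}\label{thm:double}
Let $N:[-h,0]^2\to\R^{n\times n}$ be piecewise polynomial, of degree at most $d$ in each variable, with $N(s,t)=N(t,s)^T$. These two conditions are equivalent.
\begin{itemize}
\item[(i)] $\iint\phi(s)^TN(s,t)\phi(t)\,ds\,dt\ge0$ for every continuous $\phi:[-h,0]\to\R^n$.
\item[(ii)] $N(s,t)=Z(s)^TQZ(t)$ for some $Q\in\S^p$ with $Q\succeq0$.
\end{itemize}
\end{thm}

\begin{proof}
Collecting the coefficients of $N$ gives $N(s,t)=Z(s)^TQZ(t)$, and the symmetry of $N$ lets us replace $Q$ by $(Q+Q^T)/2$. The double integral equals $v^TQv$ with $v=\int Z\phi\,dt$, so (ii) implies (i).

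Assume (i), and put $H=\{-h_0,\dots,-h_k\}$ and $G=\int\rho_HZZ^T\,dt$. For $q\ne0$ we have $q^TGq=\int\rho_H\norm{Z^Tq}^2\,dt>0$, so $G$ is invertible. For any $q\in\R^p$ the function $\phi=\rho_HZ^TG^{-1}q$ is continuous and gives $v=q$. Hence $q^TQq\ge0$.
\end{proof}

This test function takes the place of the rank lemma in~\cite{ppl}, which uses the Riesz representation theorem. The factor $\rho_H$ also ensures that the pieces of $\phi$ join continuously.

\section{Stability Conditions}

For completeness we derive the stability test for which these theorems were designed. It differs from the test in~\cite[Section~6]{ppl} in having the margin $\eps$ inside the matrix inequalities. Section~\ref{sec:margin} shows that such a change is necessary. The weighted integral in the proof is the device of Kharitonov and Zhabko~\cite{kz}.

\begin{thm}\label{thm:stab}
Let $M,N,D,E$ be as in~\eqref{eqn:V} and~\eqref{eqn:Vdot}, and let $N$ and $-E$ satisfy condition (ii) of Theorem~\ref{thm:double}. Assume that, for some $\eps>0$ and some piecewise continuous functions $T$ and $U$ with zero integral and values in $\S^n$ and $\S^{(k+1)n}$ respectively,
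\[
  M+\bmat{T&0\\0&0}\succeq\bmat{\eps I_n&0\\0&0},
  \qquad
  -D+\bmat{U&0\\0&0}\succeq\bmat{\eps I_n&0\\0&0}
\]
throughout $[-h,0]$. Then~\eqref{eqn:sys} is exponentially stable.
\end{thm}

\begin{proof}
Integration gives $V(\phi)\ge\eps h\norm{\phi(0)}^2$ and $\dot V(\phi)\le-\eps h\norm{\phi(0)}^2$. Along a solution define
\[
  v(t)=V(x_t)+\frac\eps2\int_{t-h}^t(\tau-t+h)\norm{x(\tau)}^2d\tau,
  \qquad
  b(t)=h\norm{x(t)}^2+\int_{t-h}^t\norm{x(\tau)}^2d\tau.
\]
Then $\dot v\le-\eps b/2$. Since $M$ and $N$ are bounded, the Cauchy--Schwarz inequality gives $v\le cb$ with $c>0$ independent of the solution. Hence $\dot v\le-\eps v/(2c)$, and
\[
  \eps h\norm{x(t)}^2\le v(t)\le e^{-\eps t/(2c)}v(0)\le 2ch\,e^{-\eps t/(2c)}\sup\norm{x_0}^2.
  \qedhere
\]
\end{proof}

Taking $T$ and $U$ piecewise polynomial and imposing the two inequalities as sum-of-squares constraints gives a semidefinite program, as in~\cite{ppl}.

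\section{Examples}

\subsection{The limit in Theorem~\ref{thm:single}}

Theorem~\ref{thm:double} needed no limit, and one may ask why Theorem~\ref{thm:single} does. Let $\theta(t)=-1$ for $t<-h/2$ and $\theta(t)=1$ otherwise, and take
\[
  M(t)=\bmat{\gamma&\theta(t)\\ \theta(t)&1},
  \qquad\text{so that}\qquad
  F(x,y)=(\gamma-1)hx^2+\int(y+\theta x)^2\,dt.
\]
Here $S=\gamma-1$, so $F$ is nonnegative exactly when $\gamma\ge1$. The last integral is strictly positive whenever $y$ is continuous and $x\ne0$. Any fixed finite list of test pairs $(x,y)$ therefore gives only nonnegative values for some $\gamma<1$, and cannot replace the sequence $y_j$.

\subsection{The margin in Theorem~\ref{thm:stab}}\label{sec:margin}

The test printed in the 2007 preprint~\cite[Section~6]{ppl} takes $\eps=0$, and asks instead that the upper left $n\times n$ blocks of $M$ and $-D$ be positive definite. This does not suffice. For $\dot x(t)=-x(t)+x(t-1)$, the choice $M=I_2$, $N=0$ gives $\dot V(\phi)=-(\phi(0)-\phi(-1))^2$, that is,
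\[
  -D=\bmat{1&-1&0\\-1&1&0\\0&0&0},\qquad E=0.
\]
All the conditions of that test hold with $T=0$ and $U=0$, yet every constant function is a solution. The two positivity theorems are not affected.

\section{Summary}

Both positivity theorems of~\cite{ppl} follow from multiplying a discontinuous test function by a scalar which vanishes at its jumps. For the single integral, the identity~\eqref{eqn:key} shows that the Schur complement has positive semidefinite mean, and the pointwise certificate is then an explicit factorization. For the double integral, a weighted Gram matrix supplies a continuous function with any prescribed moments.

\end{document}
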